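\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{ex}[lm]{Example}
\newtheorem{df}[lm]{Definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newenvironment{claim}
  {\refstepcounter{equation}\begin{list}{(\theequation)}{}\item}
  {\end{list}}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cep}[1]{\textnormal{\textsc{Cep}}(\mathbf{#1})}
\newcommand{\ptime}{\mathsf{P}}
\newcommand{\nc}{\mathsf{NC}}
\newcommand{\dspace}{\mathsf{DSPACE}}
\newcommand{\typset}[1]{\mathrm{typ}\{\mathbf{#1}\}}
\newcommand{\nand}{\mathbin{\uparrow}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lev}{lev}
\newcommand{\sN}{\mathtt{N}}
\newcommand{\sM}{\mathtt{M}}
\newcommand{\sS}{\mathtt{S}}
\newcommand{\sL}{\mathtt{L}}
\newcommand{\sE}{\mathtt{E}}
\newcommand{\sG}{\mathtt{G}}
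\newcommand{\sH}{\mathtt{H}}
\newcommand{\sX}{\mathtt{X}}
\newcommand{\sY}{\mathtt{Y}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Intermediate complexity in evaluating multi-valued circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evaluating a Boolean circuit is the basic $\ptime$-complete problem.
For circuits over a fixed finite semigroup or semiring,
evaluation is known to be in $\nc$ or $\ptime$-complete.
Ganardi, Hucke, K\"onig and Lohrey asked whether this dichotomy holds for all finite algebras.

We show that it does not, unless every problem in $\ptime$ can be solved in space $n^{o(1)}$.
Tame congruence theory gives the dichotomy for every finite algebra
without local behavior of semilattice type,
in particular for all finite algebras from congruence modular varieties.
On the other hand we construct an algebra with $271$ elements
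whose circuits simulate all Boolean circuits in quasi-polynomial size,
and yet can be evaluated in space $2^{O(\sqrt{\log n\log\log n})}$.
Both of these bounds are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

The standard example of a feasible problem that seems to resist parallel computation
is the Circuit Value Problem: given a Boolean circuit with constant inputs, find its output.
R.~Ladner \cite{ladner} proved it to be $\ptime$-complete,
and L.~Goldschlager \cite{goldschlager} showed that it remains so with only AND and OR gates.
Circuits built of XOR gates alone, or of AND gates alone, are much easier.
Their evaluation lies in $\nc$,
the class of problems solvable in polylogarithmic time with polynomially many processors.

The same question makes sense for any finite collection of gates over any finite domain,
i.e.\ for a finite algebra $\m A$ with finitely many basic operations.
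This leads to the Circuit Evaluation Problem:
\begin{itemize}
\item[] $\cep A$\\
  given a circuit over $\m A$ whose input gates are labelled by elements of $A$,
  and an element $a\in A$, decide whether the output gate has the value $a$.
\end{itemize}
All these problems belong to $\ptime$.
For semigroups and semirings they are known to be in $\nc$ or $\ptime$-complete.
After settling the case of semirings,
M.~Ganardi, D.~Hucke, D.~K\"onig and M.~Lohrey \cite[Section 8]{ghkl}
named the general dichotomy as the ultimate goal and asked:
\begin{quote}
{\em Is $\cep A$ either in $\nc$ or $\ptime$-complete for every finite algebra $\m A$?}
\end{quote}
If $\ptime\neq\nc$ then $\ptime$ contains problems that are neither \cite{vollmer},
but they are produced by diagonalization.
The question is whether a finite table of operations can produce one.
It is the counterpart, inside $\ptime$, of the dichotomy question
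for Constraint Satisfaction Problems,
which has a positive answer \cite{bulatov,zhuk}.

Our starting point is the approach of P.~Idziak and J.~Krzaczkowski \cite{ik}
to satisfiability of circuits.
They observed that the complexity of a circuit problem
depends only on the polynomial operations of the algebra,
so that it can be studied through the five types of local behavior
described by {\em tame congruence theory}.
Applied to evaluation, this idea proves the dichotomy
whenever one of the types, that of a semilattice, is absent.
Semilattice behavior is what an absorbing element typically brings in,
and such an element allows a gate to refuse some of its inputs.
The main aim of this paper is to show that gates of this kind can destroy the dichotomy.

\section{The results}

We begin with what is known for particular kinds of algebras.

\begin{ex}
Finite semigroups {\rm\cite{bmpt}} (see also {\rm\cite{ghkl}}):
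\begin{itemize}
\item if all subgroups of $\m A$ are solvable then $\cep A\in\nc^2$,
\item otherwise $\cep A$ is $\ptime$-complete.
\end{itemize}
\end{ex}

\begin{ex}
Finite semirings {\rm\cite{ghkl}}:
\begin{itemize}
\item if all multiplicative subgroups of $\m A$ are solvable
      and no subsemiring has an additive identity together with a different
      multiplicative identity, then $\cep A\in\nc^2$,
\item otherwise $\cep A$ is $\ptime$-complete.
\end{itemize}
\end{ex}

Some of the results on semigroups were carried over to nonassociative structures in \cite{moore}.
The closest work in the general setting is that of P.~Kawa\l{}ek and J.~Krzaczkowski \cite{kk},
who study the languages recognized by nonuniform families of circuits
over simple algebras and over algebras from congruence modular varieties.
In particular they place these languages in nonuniform $\nc^2$
when the algebra is solvable and lies in a congruence modular variety.
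Our first theorem contains a uniform version of this fact that needs no modularity.
Its proof is short, and its role is to show where the dichotomy can possibly fail.

\begin{thm}
\label{thm-types}
Let $\m A$ be a finite algebra.
\begin{enumerate}
\item If $\typset A$ contains $\m 3$ or $\m 4$ then $\cep A$ is $\ptime$-complete.
\item If $\typset A\subseteq\{\m 1,\m 2\}$ then $\cep A\in\nc^2$.
\end{enumerate}
Thus the dichotomy holds whenever $\m 5\notin\typset A$,
for example if $\m A$ belongs to a congruence modular variety.
\end{thm}

Our main result is the following.

\begin{thm}
\label{thm-main}
There is an algebra $\m I$ with $271$ elements and finitely many operations such that:
\begin{enumerate}
\item \label{main-lower}
  the Circuit Value Problem for Boolean circuits with $T$ gates reduces,
  in space $O(\log^3T)$, to instances of $\cep I$ with $2^{O(\log^3T)}$ gates,
\item \label{main-upper}
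  $\cep I$ can be solved in space $2^{O(\sqrt{\log n\log\log n})}$ on circuits with $n$ gates.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor-main}
If $\cep I\in\nc$ then every problem in $\ptime$ is solvable in polylogarithmic space.
If $\cep I$ is $\ptime$-complete, even under $\nc$ many-one reductions,
then every problem in $\ptime$ is solvable in space $2^{O(\sqrt{\log n\log\log n})}$.
Consequently, unless $\ptime\subseteq\dspace(n^{o(1)})$,
the problem $\cep I$ is neither in $\nc$ nor $\ptime$-complete.
\end{cor}

\begin{proof}
Languages and functions in $\nc$ are computable in polylogarithmic space.
Both statements follow from Theorem \ref{thm-main} by composing a reduction with an algorithm,
recomputing the bits of the intermediate instance whenever they are needed.
\end{proof}

A negative answer to the question of \cite{ghkl} has to rest on some hypothesis at present,
as the dichotomy is trivially true if $\ptime=\nc$.
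Our hypothesis $\ptime\not\subseteq\dspace(n^{o(1)})$ implies $\ptime\neq\nc$
and is not known to follow from it.
It says only that the Circuit Value Problem cannot be solved in subpolynomial space.
For comparison, the simulation of R.~Williams \cite{williams} evaluates Boolean circuits
in space $\sqrt n\,(\log n)^{O(1)}$.
A failure of the hypothesis would separate $\ptime$ from $\mathsf{PSPACE}$.
The table below collects our results.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
algebra & evaluation of circuits & \\ \hline\hline
only types $\m 1,\m 2$ & in $\nc^2$ & {\small Thm \ref{thm-types} (2)}\\ \hline
type $\m 3$ or $\m 4$ occurs & $\ptime$-complete & {\small Thm \ref{thm-types} (1)}\\ \hline
$\m I$ & intermediate, unless $\ptime\subseteq\dspace(n^{o(1)})$
       & {\small Cor \ref{cor-main}}\\ \hline
\end{tabular}
\end{center}
\medskip

Theorem \ref{thm-main} says that $\cep I$ behaves like a padded Circuit Value Problem.
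The difficulty is that a finite algebra cannot check the amount of padding.
The value of a circuit depends only on the term to which it unfolds,
and it does not change when a gate is replaced by any other gate with the same value.
Thus every amount of padding can be avoided by someone who knows enough about the values.
We therefore have to prove that a circuit which saves on padding
reveals, by the way its gates are shared, enough information to be evaluated in small space.

In $\m I$ a Boolean gate can be used only together with a certificate,
which is a winning strategy in a certain game.
Section \ref{sect-sim} presents a strategy of quasi-polynomial size,
modelled on a binary counter.
In Section \ref{sect-deep} two pigeonhole arguments show
that the values in any certificate are determined by a few rounds of linear algebra
and by shallow decision trees.
Section \ref{sect-algo} turns this into an algorithm.

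Two questions are left open.

\begin{prob}
Does $\ptime\neq\nc$ alone imply that $\cep A$ is neither in $\nc$ nor $\ptime$-complete
for some finite algebra $\m A$?
\end{prob}

\begin{prob}
Characterize the finite algebras $\m A$ with $\cep A\in\nc$.
\end{prob}

\section{Background material}

All algebras are finite and have finitely many basic operations.
A {\em polynomial} of $\m A$ is an operation composed of basic operations,
projections and constants.
A {\em circuit} over $\m A$ is a sequence of gates.
Each gate is either a {\em constant gate}, labelled by an arbitrary element of $A$,
or is labelled by a basic operation and a list of earlier gates, called its {\em inputs}.
Presenting circuits as unordered acyclic graphs would change nothing,
since these can be sorted in $\nc^2$.
Logarithms are binary.

We use the following standard facts.
Graph reachability, powers of matrices over a fixed finite field,
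and solutions of linear systems over such a field \cite{mulmuley}
can be computed in $\nc^2$, and hence in space $O(\log^2n)$.
A composition of $k$ functions, each computable in space $O(\log^2n)$,
with all intermediate results of length bounded by a fixed polynomial in $n$,
can be computed in space $O(k\log^2n)$.

Tame congruence theory is needed only in Section \ref{sect-types},
and our reference is the book of D.~Hobby and R.~McKenzie \cite{hm}.
Let $\alpha\prec\beta$ be a covering pair of congruences of $\m A$.
An {\em $(\alpha,\beta)$-minimal set} is a set $U$ that is minimal
among the ranges of unary polynomials $f$ with $f(\beta)\not\subseteq\alpha$.
A {\em trace} is an intersection $N$ of such $U$ with a $\beta$-class,
provided it is not contained in an $\alpha$-class.
The polynomials of $\m A$ that preserve $N$ form the induced algebra $\m A|_N$.
Modulo $\alpha$ this algebra has the same polynomials as one of the following:
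\begin{enumerate}
\item[$\m 1$.] a set acted upon by a group,
\item[$\m 2$.] a vector space,
\item[$\m 3$.] the two element Boolean algebra,
\item[$\m 4$.] the two element lattice,
\item[$\m 5$.] the two element semilattice.
\end{enumerate}
The number on this list is the {\em type} of the pair $\alpha\prec\beta$.
It does not depend on $N$ and is not changed by passing to $\m A/\alpha$.
The set of all types occurring in $\m A$ is denoted by $\typset A$.
In congruence modular varieties only the types $\m 2,\m 3,\m 4$ occur \cite[Theorem 8.5]{hm}.
Traces of type $\m 3$ or $\m 4$ have exactly two elements \cite[Lemma 4.17]{hm}.
The next lemma collects Theorem 2.8, Lemma 2.10, Corollary 5.2 and Theorem 5.7 of \cite{hm}.

\begin{lm}
\label{lm-tct}
Let $0\prec\beta$ be congruences of a finite algebra $\m A$.
\begin{enumerate}
\item For $(a,b)\in\beta$ with $a\neq b$ there is a unary polynomial $f$
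      such that $f(a)\neq f(b)$ and $f(A)$ is a $(0,\beta)$-minimal set.
\item Any two distinct $\beta$-related elements are connected by a chain of overlapping traces.
\item Any trace is mapped bijectively onto any other by a unary polynomial.
\item If the type of $0\prec\beta$ is $\m 1$ or $\m 2$ then the term condition holds:
      for every polynomial $t$ and tuples $\bar a\mathrel\beta\bar b$
      and $\bar c\mathrel\beta\bar d$,
      \[
      t(\bar a,\bar c)=t(\bar a,\bar d)\quad\text{iff}\quad t(\bar b,\bar c)=t(\bar b,\bar d).
      \]
\end{enumerate}
\end{lm}

\section{Dichotomy without type $\m 5$}
\label{sect-types}

\begin{proof}[Proof of Theorem \ref{thm-types}]
For (1) we argue as in \cite[Section 5]{ik}.
A trace of type $\m 3$ or $\m 4$ is a two element set
on which two polynomials act as meet and join.
Replacing each gate of a monotone Boolean circuit by a fixed circuit for one of them
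reduces the monotone Circuit Value Problem to $\cep A$.

For (2) we go down a maximal chain of congruences
and compute the values of all gates modulo each of them in turn.
The chain has constant length.
Thus, after passing to a quotient, it suffices to compute the values of the gates in $\nc^2$
when their classes modulo $\beta$ are known, where $0\prec\beta$ has type $\m 1$ or $\m 2$.

Fix a trace $N$.
In type $\m 2$ it is a vector space of some characteristic $p$.
In type $\m 1$ we identify it, in an arbitrary way,
with a subset of $\mathbb Z_p$ for a prime $p\geq|N|$.
\begin{claim}\label{additive}
Let a polynomial $h$ map a product $C_1\times\dots\times C_r$ of $\beta$-classes into $N$.
Pick $o_i\in C_i$ and put $h_i(x)=h(o_1,\dots,o_{i-1},x,o_{i+1},\dots,o_r)$.
Then on this product
\[
h(\bar x)=h(\bar o)+\sum_{i=1}^r\big(h_i(x_i)-h(\bar o)\big).
\]
\end{claim}
In type $\m 2$ subtraction in $N$ is a restriction of a polynomial, and hence so is
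\[
h(\bar x)-h(x_1,\dots,x_{i-1},o_i,x_{i+1},\dots,x_r).
\]
For $x_i=o_i$ this difference does not depend on the other variables.
By the term condition the same is true for every $x_i\in C_i$,
so that the difference equals $h_i(x_i)-h(\bar o)$.
Changing one variable at a time we get \eqref{additive}.

In type $\m 1$ suppose that $h_i$ and $h_j$, with $i\neq j$, are nonconstant on $C_i$ and $C_j$.
By Lemma \ref{lm-tct}.(2) they are nonconstant on some traces
$N_i\subseteq C_i$ and $N_j\subseteq C_j$.
Fix the remaining variables of $h$ at the $o$'s.
By the term condition the resulting map $N_i\times N_j\to N$ depends on both variables.
Lemma \ref{lm-tct}.(3) turns it into an operation of $\m A|_N$ depending on two variables,
which is impossible in type $\m 1$.
Thus at most one $h_i$ is nonconstant.
If $h_j$ is constant then, again by the term condition, $h$ does not depend on $x_j$ on our product.
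This gives \eqref{additive}.

For each gate $g$ and each unary polynomial $f$ that maps the $\beta$-class of $g$ into $N$,
let $y_{g,f}$ be the image under $f$ of the value of $g$.
By Lemma \ref{lm-tct}.(1) and (3) such polynomials separate the elements of the class,
so that the $y_{g,f}$'s determine the value of $g$.
They are known for constant gates.
If $g$ applies an operation $\varphi$ to $g_1,\dots,g_r$,
then \eqref{additive} for $h=f\circ\varphi$
expresses $y_{g,f}$ as a known constant plus $\sum_iy_{g_i,h_i}$.
Altogether $y=My+c$, where $M$ is a matrix over $\mathbb Z_p$ with $M^n=0$
and $n$ is the number of gates.
Hence $y=\sum_{i<n}M^ic$ can be computed in $\nc^2$.
\end{proof}

\section{The algebra $\m I$}
\label{sect-algebra}

As in the examples of \cite[Section 4]{ik}, the elements of our algebra come in several sorts,
and operations applied to unsuitable arguments fall into a sink.
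Bits are added and multiplied modulo $2$, and $x\nand y=1+xy$ is the NAND operation.

A {\em fact} is one of the nine {\em sorts} below, followed by a tuple of bits of the listed length.
\[
\begin{array}{l|ccccccccc}
\text{sort}&\sN&\sM&\sS&\sL&\sE&\sG&\sH&\sX&\sY\\ \hline
\text{length}&1&1&1&2&2&5&5&6&7
\end{array}
\]
The universe of $\m I$ consists of these $270$ facts and one more element $\bot$.

The operations are described by {\em rules} of the form $F_1,\dots,F_k\vdash F$,
in which the arguments of the premises $F_i$ and of the conclusion $F$ are Boolean expressions.
An {\em instance} of a rule is obtained by substituting bits for its variables.
A rule containing $\varepsilon$ stands for two rules,
one with $\varepsilon=0$ and one with $\varepsilon=1$.
There are three kinds of {\em computing rules}:
\[
\begin{array}{ll}
\text{(N)} & \sN(x),\ \sN(y),\ \sL(x,x),\ \sL(y,y)\ \vdash\ \sN(x\nand y),\\[2pt]
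\text{(M)} & \sM(x),\ \sN(y)\ \vdash\ \sM(x(y+\varepsilon)),\\[2pt]
\text{(S)} & \sS(x),\ \sM(y)\ \vdash\ \sS(x+y).
\end{array}
\]
All the other rules are {\em certifying rules}.
{\em Besides the premises displayed, each certifying rule has the premise $\sS(t)$
for every argument $t$ of its conclusion.}
We use the abbreviations
\[
p=x\nand y,\qquad r=e+w,\qquad e_0=e(1+p),\qquad e_1=ep.
\]
The certifying rules are
\[
\begin{array}{ll}
\text{(L0)} & \vdash\ \sL(v,\varepsilon),\\[2pt]
\text{(L1)} & \sL(v,x),\ \sL(v,y),\ \sG(v,x,v,1,0),\ \sG(v,y,v,1,0)\ \vdash\ \sL(v,p),\\[6pt]
\text{(E0)} & \vdash\ \sE(v,1),\\[2pt]
\text{(E1)} & \sE(v,e),\ \sL(v,x)\ \vdash\ \sE(v,e(x+\varepsilon)),\\[6pt]
\text{(G0)} & \vdash\ \sG(v,q,\varepsilon,e,z),\\[2pt]
\text{(G1)} & \sH(v,q,x,e,z),\ \sH(v,q,y,e,z)\ \vdash\ \sG(v,q,p,e,z),\\[6pt]
\text{(split)} & \sX(v,q,c,e,z,q)\ \vdash\ \sH(v,q,c,e,z),\\[2pt]
\text{(X0)} & \vdash\ \sX(v,q,c,e,z,\varepsilon),\\[2pt]
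\text{(X1)} & \sE(v,e_0),\ \sE(v,e_1),\ \sX(v,q,c,e,z,x),\ \sX(v,q,c,e,z,y),\\
            & \quad \sG(v,q,c,e_0,(1+e_0)z),\ \sG(v,q,c,e_1,(1+e_1)z)\ \vdash\ \sX(v,q,c,e,z,p),\\[6pt]
\text{(join)} & \sE(v,e),\ \sE(v,w),\ \sY(v,q,c,r,(1+w)z,e,v),\\
            & \quad \sY(v,q,c,r,(1+e)z,w,v)\ \vdash\ \sH(v,q,c,e,z),\\[2pt]
\text{(Y0)} & \vdash\ \sY(v,q,c,e,z,s,\varepsilon),\\[2pt]
\text{(Y1)} & \sE(v,s),\ \sY(v,q,c,e,z,s,x),\ \sY(v,q,c,e,z,s,y),\\
            & \quad \sG(v,q,c,e,z+sp)\ \vdash\ \sY(v,q,c,e,z,s,p).
\end{array}
\]
In (join) only substitutions with $ew=0$ count as instances.

In every rule the premises of an instance determine its conclusion.
For certifying rules this is due to the premises $\sS(t)$.
Thus a rule with $k$ premises defines a $k$-ary operation,
which sends the premises of each instance to its conclusion and all other tuples to $\bot$.
These are the basic operations of $\m I$.
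The element $\bot$ is absorbing for all of them.
We call a circuit {\em proper} if none of its gates has the value $\bot$.
Gates are named after their sorts or rules,
so that we speak of $\sX$-gates, (X1)-gates, split gates, and so on.

\medskip
The following informal reading of the rules may help, although the proofs do not rely on it.
The $\sN$-gates form an ordinary NAND circuit,
in which a gate $v$ can be used only after the certificate $\sL(v,v)$ has been derived.
The $\sM$- and $\sS$-gates compute products of literals and their sums.
Read backwards, the rules for $\sG,\sH,\sX,\sY$ describe a game
in which Builder picks a rule and Challenger picks one of its premises.
Think of bits as functions on some space, so that $e$ is a region, called active.
The argument $c$ is a clock that moves down the NAND circuit.
In a split, Challenger cuts the active region along a gate below $q$,
keeps one part active, and $z$ is erased on this part.
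In a join, Builder adds a region $w$ to the active one,
while Challenger keeps $z$ on either $e$ or $w$ and marks it there with a gate below $v$.
Too few joins produce many different regions $e$,
and too many joins produce many different records $z$.
The sorts $\sL$ and $\sE$ make Builder describe his regions by gates he has already dealt with.

\section{Simulating Boolean circuits}
\label{sect-sim}

\begin{proof}[Proof of Theorem \ref{thm-main}.(\ref{main-lower})]
We may assume that the Boolean circuit has the gates $1,\dots,T$,
each being a constant or the NAND of two earlier gates, and that $T$ is its output.
Let $a_i$ be a symbol for the value of the gate $i$.
A {\em literal of index $i$} is $a_i$ or $1+a_i$.
We will build a proper circuit over $\m I$ with a gate of value $\sN(a_T)$.
Then it remains to ask whether this value is $\sN(1)$.

Fix $q\leq v\leq T$.
The only {\em record of height $0$} is the expression $0$.
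A {\em record of height $h+1$} is an expression $b(t+a_i)$,
where $t$ is a record of height $h$, the literal $b$ has index at most $q$, and $i\leq v$.
A {\em stack} is a sequence
\[
\sigma=(b_1,\dots,b_{d-1};\ t_1,\dots,t_d),\qquad d\geq1,
\]
of literals $b_i$ of index at most $q$ and of records $t_i$
whose heights satisfy $h_1>\dots>h_{d-1}\geq h_d$.
Its {\em weight} is $\sum_i2^{h_i}$. We put
\[
e(\sigma)=b_1\cdots b_{d-1},\qquad
z(\sigma)=\sum_{i<d}b_1\cdots b_{i-1}(1+b_i)\,t_i\ +\ e(\sigma)\,t_d.
\]
Note that the product of the coefficients of any two different $t_i$'s is zero.
The {\em initial stack}, with $d=1$ and $t_1=0$,
has weight $1$ and gives $e(\sigma)=1$, $z(\sigma)=0$.
Call $\sigma$ {\em joinable} if $d\geq2$ and $h_{d-1}=h_d$.
Writing $e,z$ for $e(\sigma),z(\sigma)$ we have the following two claims.

\begin{claim}\label{st-split}
If $\sigma$ is not joinable and $b$ is a literal of index at most $q$,
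then there is a stack $\sigma'$, of weight greater by one,
with $e(\sigma')=eb$ and $z(\sigma')=(1+eb)z$.
\end{claim}
Indeed, take $\sigma'=(b_1,\dots,b_{d-1},b;\ t_1,\dots,t_d,0)$.

\begin{claim}\label{st-join}
Let $\sigma$ be joinable, $w=b_1\cdots b_{d-2}(1+b_{d-1})$ and $i\leq v$.
Then $ew=0$, and there are stacks $\sigma',\sigma''$ of the same weight as $\sigma$
with $e(\sigma')=e(\sigma'')=e+w$ and
\[
z(\sigma')=(1+w)z+ea_i,\qquad z(\sigma'')=(1+e)z+wa_i.
\]
\end{claim}
Both stacks have the form $(b_1,\dots,b_{d-2};\ t_1,\dots,t_{d-2},t)$.
We take $t=b_{d-1}(t_d+a_i)$ for $\sigma'$ and $t=(1+b_{d-1})(t_{d-1}+a_i)$ for $\sigma''$.
The record $t$ has height $h_d+1$, so that the condition on heights and the weight are preserved.

\medskip
The circuit is built in stages $v=1,\dots,T$.
Stage $v$ starts with a gate for $\sN(a_v)$.
This is a constant gate if $v$ is a constant.
Otherwise it is obtained by (N) from gates of earlier stages.
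Next, for $q=1,\dots,v$ we do the following.

First we derive $\sL(a_v,a_q)$.
If $q$ is a constant we use (L0).
If $q$ is the NAND of $x,y<q$ we use (L1),
whose $\sG$-premises were derived, as described below,
for $x$ and $y$ in place of $q$, with $c=v$ and the initial stack.
Then, for $c=1,\dots,v$, we add two groups of gates.
\begin{itemize}
\item For every stack $\sigma$ of weight at most $T+1-c$
  we derive $\sG(a_v,a_q,a_c,e(\sigma),z(\sigma))$.
  If $c$ is a constant we use (G0).
  If $c$ is the NAND of $x,y<c$ we use (G1).
  Its premises are available, as the weight is at most $T-x$ and $T-y$.
\item For every stack $\sigma$ of weight at most $T-c$
  we derive $\sH(a_v,a_q,a_c,e(\sigma),z(\sigma))$.
  If $\sigma$ is not joinable, we get $\sX(a_v,a_q,a_c,e(\sigma),z(\sigma),a_i)$
  for $i=1,\dots,q$ by (X0) and (X1), and then apply (split).
  The $\sG$-premises of (X1) are in the first group, by \eqref{st-split}.
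  If $\sigma$ is joinable, we take $w$ from \eqref{st-join}
  and use (Y0) and (Y1) to get both $\sY$-premises of (join)
  with the last argument $a_i$, for $i=1,\dots,v$.
  The $\sG$-premises of (Y1) are in the first group, by \eqref{st-join}.
  Then we apply (join).
\end{itemize}
The step $q=v$ provides $\sL(a_v,a_v)$ for the later stages.

We still have to supply the premises of the sorts $\sS$ and $\sE$.
A stack of weight at most $T$ has $O(\log T)$ records, each of height at most $\log T$.
Therefore every argument of a fact derived at stage $v$
expands into a sum of $O(\log^2T)$ products of $O(\log T)$ literals of index at most $v$.
Its $\sS$-fact is obtained from the constants $\sM(1)$ and $\sS(0)$ by the rules (M) and (S).
The second argument of every $\sE$-premise needed at step $q$
is a product of $O(\log T)$ literals of index at most $q$,
so that this premise is obtained by (E0) and (E1).
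We give each such premise its own auxiliary gates.

A stack of weight at most $T$ is described by $O(\log^2T)$ indices,
so that every gate has a name of $O(\log^3T)$ bits.
The label of a gate and the names of its inputs are computed from its name
without knowing any $a_i$, except for the constant ones.
Hence the circuit has $2^{O(\log^3T)}$ gates and can be printed in space $O(\log^3T)$.
\end{proof}

\section{Restricting deep behavior}
\label{sect-deep}

Throughout this section we fix a proper circuit over $\m I$ with $n\geq4$ gates.
It need not resemble the circuits of Section \ref{sect-sim}.
We put
\[
D=\lfloor\log n\rfloor+1,\qquad
K=2^{\lceil\sqrt{\log n\log\log n}\,\rceil},\qquad
t_i=(24D)^i,
\]
let $B$ be the least integer with $K^B>7n$, and define $\Lambda=t_B+BK$.
Since $B=O(\sqrt{\log n/\log\log n})$, we have
\begin{equation}
\label{lambda}
\Lambda=2^{O(\sqrt{\log n\log\log n})}.
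\end{equation}

We first identify those bits in the circuit that are equal for syntactic reasons.
The sort of a gate can be read from its label.
A {\em place} is a gate together with one of the argument positions of its sort.
The rule of a nonconstant gate $g$ attaches expressions to the places of $g$ and of its inputs.
We link two places if the rule of some gate attaches literally the same expression to both.
The connected components of the resulting graph are called {\em nodes}.
There are at most $7n$ of them.
Since the circuit is proper, all places in a node $x$ carry the same bit, denoted by $\val(x)$.

The {\em first, second, \dots, last node} of a gate are the nodes containing its places.
When a nonconstant gate is under discussion,
each argument occurring in its rule also serves as a name for the corresponding node.
A node is {\em given} if it contains a place of a constant gate,
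or a place to which the expression $0$ or $1$ is attached.
The value of a given node can be read from the circuit.
Each gate whose rule involves $x\nand y$ yields a {\em triple} $(p,x,y)$ of nodes,
with $\val(p)=\val(x)\nand\val(y)$.

\medskip
Now fix a node $v$ that is not given, and a number $0\leq j\leq n$.
A gate is {\em $j$-relevant} if it is among the first $j$ gates,
has one of the sorts $\sL,\sE,\sG,\sH,\sX,\sY$, and its first node is $v$.
Such a gate is not constant, and its inputs of these six sorts are $j$-relevant as well.
Let $U_j$ consist of all given nodes and of the second nodes of $j$-relevant $\sL$-gates.

Consider the vector space over $\mathbb Z_2$ with one basis vector $[x]$ for each node $x$,
and extend $\val$ to it linearly.
Let $V_0$ be spanned by the vectors $[u]$ with $u\in U_j$
and by the following vectors, taken for all $j$-relevant gates with the indicated rules:
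\begin{equation}
\label{vectors}
\begin{array}{ll}
\text{(X1)} & [(1+e_b)z]+(1+\val(e_b))[z],\qquad b=0,1,\\[2pt]
\text{(join)} & [(1+w)z]+(1+\val(w))[z],\qquad [(1+e)z]+(1+\val(e))[z],\\[2pt]
\text{(Y1)} & [z+sp]+[z]+\val(s)[p].
\end{array}
\end{equation}
Here each bracket is a single basis vector.
All the vectors \eqref{vectors} have value $0$.
Let $V_{i+1}$ be spanned by $V_i$ and by all $[p]$
such that $[x],[y]\in V_i$ for some triple $(p,x,y)$.
The {\em level} $\lev(x)$ of a node is the least $i$ with $[x]\in V_i$,
or $\infty$ if there is none.
Given nodes have level $0$, and for every triple
\begin{equation}
\label{level}
\lev(p)\leq1+\max(\lev(x),\lev(y)).
\end{equation}

\begin{df}
The node $v$ is {\em $j$-deep} if $\lev(v)>\Lambda$.
\end{df}

If $v$ is not $j$-deep then $\val(v)$ can be obtained from the values on $U_j$
in $\Lambda$ rounds of linear algebra.
Our aim is to show that if $v$ is $j$-deep then the values on $U_{j+1}$ are easy to find.
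{\em For the rest of this section we assume that $v$ is $j$-deep.}

\medskip
For a $\sG$- or $\sH$-gate $g$ we denote its third, fourth and fifth node by $c_g,e_g,z_g$.
Let $h$ be a $j$-relevant $\sH$-gate.
The {\em fan} of $h$ consists of the gates reachable from $h$
by passing, one or more times, to an input of sort $\sX$ or $\sY$.
The $\sG$-inputs of the gates in the fan are the {\em exits} of $h$.
An exit has the same first three nodes as $h$.
If $h$ is a split gate then all gates in its fan have the same first five nodes as $h$.
If $h$ is a join gate we write $r_h$ for its node $r$,
and then $e_g=r_h$ for every exit $g$.

For $0\leq k\leq B$ call a node $x$ {\em $k$-light}
if fewer than $K^k$ nodes $x'$ satisfy $[x']\in[x]+V_{kK}$.
Every node is $B$-light and no node is $0$-light.
Our first pigeonhole argument shows that a join can always make the record lighter.

\begin{lm}
\label{lm-light}
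Let $h$ be a $j$-relevant $\sH$-gate such that $z_h$ is $k$-light, where $1\leq k\leq B$.
\begin{enumerate}
\item If $g$ is an exit of $h$ with $\val(e_g)=0$ then $z_g$ is $k$-light.
\item If $h$ is a join gate with $\val(r_h)=1$
      then $z_g$ is $(k-1)$-light for some exit $g$ of $h$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1) it suffices to see that $[z_g]+[z_h]\in V_0$.
If $h$ is a split gate, this is one of the vectors \eqref{vectors}.
If $h$ is a join gate, then $ew=0$ and $\val(r_h)=0$ give $\val(e)=\val(w)=0$.
Hence the fifth nodes of both $\sY$-inputs of $h$ are congruent to $z_h$ modulo $V_0$,
and $\val(s)=0$ throughout the fan.
The last line of \eqref{vectors} finishes the argument.

In (2) exactly one of the nodes $e,w$ of $h$ has value $1$.
Start with the $\sY$-input of $h$ in which this node is the sixth one.
Its fifth node is congruent to $z_h$ modulo $V_0$ and its last node is $v$.
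As long as the current gate is a (Y1)-gate,
pass to a $\sY$-input whose last node has the larger level.
This does not change the fifth and the sixth node, and it ends in a (Y0)-gate.
The level of the last node starts above $\Lambda\geq BK$, ends at $0$,
and by \eqref{level} never drops by more than $1$.
Thus for each $i$ with $(k-1)K<i\leq kK$
we meet a (Y1)-gate whose last node $p_i$ has level exactly $i$.
The $\sG$-input $g_i$ of this gate is an exit of $h$, and
\[
[z_{g_i}]\in[z_h]+[p_i]+V_0.
\]
For $i<i'$ the vector $[p_i]+[p_{i'}]$ is not in $V_{i'-1}$.
Therefore the $K$ cosets $[z_{g_i}]+V_{(k-1)K}$ are pairwise disjoint.
All of them lie in $[z_h]+V_{kK}$, which contains fewer than $K^k$ basis vectors.
So one of them contains fewer than $K^{k-1}$.
\end{proof}

We cannot compute which nodes are light, because $V_0$ depends on values we do not know.
Instead we treat lightness as unknown and write down what Lemma \ref{lm-light} says about it.
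The system $\Phi_j$ has the following unknowns:
\begin{itemize}
\item a Boolean unknown for each node $x$, denoted simply by $x$,
\item a Boolean unknown $\ell_k(x)$ for each node $x$ and $0\leq k\leq B$,
\item an unknown $\gamma_k(h)$, ranging over all gates,
      for each $j$-relevant join gate $h$ and $1\leq k\leq B$.
\end{itemize}
Each formula listed below is a separate constraint, on at most four unknowns.
\begin{enumerate}
\item[(C1)] $x=\val(x)$ for each given node $x$, and $p=x\nand y$ for each triple $(p,x,y)$.
\item[(C2)] $e_0=e(1+p)$ and $e_1=ep$ for the nodes of each (X1)-gate,
            and $e_h\leq r_h$ for each $j$-relevant join gate $h$.
\item[(C3)] $\ell_B(x)=1$ and $\ell_0(x)=0$ for each node $x$.
\item[(C4)] For each $j$-relevant $\sH$-gate $h$, each exit $g$ of $h$ and $1\leq k\leq B$:
            \[ \ell_k(z_h)=1\ \wedge\ e_g=0\ \Longrightarrow\ \ell_k(z_g)=1. \]
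\item[(C5)] For each $j$-relevant join gate $h$ and $1\leq k\leq B$:
            \[ \ell_k(z_h)=1\ \wedge\ r_h=1\ \Longrightarrow\ \gamma_k(h)\text{ is an exit of }h, \]
            and, for each exit $g$ of $h$,
            \[ \ell_k(z_h)=1\ \wedge\ r_h=1\ \wedge\ \gamma_k(h)=g\
               \Longrightarrow\ \ell_{k-1}(z_g)=1. \]
\end{enumerate}
The system $\Phi_j$ can be written down without evaluating the circuit, whether $v$ is deep or not.
Under our assumption it has a solution extending $\val$:
let $\ell_k(x)=1$ mean that $x$ is $k$-light,
and choose the $\gamma_k(h)$'s by Lemma \ref{lm-light}.(2).

The next definition is the usual adversary description
of the depth of decision trees that search for a violated constraint
(see e.g.\ \cite{pudlak,urquhart}).

\begin{df}
A partial assignment $\rho$ to the unknowns of $\Phi_j$ is {\em $0$-consistent}
if it satisfies each constraint all of whose unknowns it assigns.
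It is {\em $(t+1)$-consistent} if it is $0$-consistent
and for every unknown $u$ there is a value $b$
such that $\rho\cup\{u\mapsto b\}$ is a $t$-consistent assignment.
\end{df}

An easy induction shows that a $t$-consistent assignment is $t'$-consistent for $t'\leq t$,
that its restrictions are $t$-consistent,
and that restrictions of a solution are $t$-consistent for every $t$.
Moreover a $t$-consistent assignment can be {\em extended} to any $m\leq t$ unknowns,
each chosen after seeing the values of the previous ones,
so that the result is $(t-m)$-consistent.
Whenever we extend an assignment below, we do it in this way.

\begin{lm}
\label{lm-balanced}
Let $h$ be a $j$-relevant split gate with the second node $q$,
and let $\rho$ be $t$-consistent, with $t\geq3$ and $\rho(q)=1+\val(q)$.
Then the fan of $h$ contains an {\rm(X1)}-gate, with the last node $p$,
such that both $\rho\cup\{p\mapsto0\}$ and $\rho\cup\{p\mapsto1\}$
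are $(t-3)$-consistent assignments.
\end{lm}

\begin{proof}
Call a node $x$ {\em doubtful} if $\rho\cup\{x\mapsto1+\val(x)\}$
is a $(t-3)$-consistent assignment.
The last node of the $\sX$-input of $h$ is $q$, which is doubtful.
Take the earliest gate in the fan whose last node $p$ is doubtful.
By (C1) the node $p$ is not given, so that this is an (X1)-gate, with a triple $(p,x,y)$.
Its $\sX$-inputs are earlier, and hence $x$ and $y$ are not doubtful.
Extend $\rho$ to $x,y,p$.
The extension must give $x$ and $y$ their true values, and by (C1) it does the same for $p$.
Thus $\rho\cup\{p\mapsto\val(p)\}$ is $(t-3)$-consistent as well.
\end{proof}

We are ready for the central step, which contains the second pigeonhole argument.

\begin{thm}
\label{thm-refute}
Let $g^*$ be a $j$-relevant $\sG$-gate that is an input of an {\rm(L1)}-gate,
and let $q$ be its second node.
Then $\{q\mapsto1+\val(q)\}$ is not $(t_B+1)$-consistent.
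\end{thm}

\begin{proof}
For each $j$-relevant (G1)-gate $g$ fix an $\sH$-input $\widehat g$
whose third node has the larger level.
The gates $g$ and $\widehat g$ have the same fourth and fifth nodes.
A {\em move} leads from $g$ to any exit of $\widehat g$.
By \eqref{level} a move decreases $\lev(c_g)$ by at most $1$.
All gates reachable from $g^*$ by moves are $j$-relevant and have the second node $q$.
Those with $\lev(c_g)\geq1$ are (G1)-gates.

A {\em $\tau$-position} is a pair $(g,\rho)$ such that
\begin{itemize}
\item $g$ is reachable from $g^*$ by moves, and $\lev(c_g)\geq\tau$,
\item $\rho$ is $\tau$-consistent, $\rho(q)=1+\val(q)$ and $\rho(e_g)=1$.
\end{itemize}
We first note how to profit from a join.

\begin{claim}\label{use-join}
Let $f$ be reachable from $g^*$, with $\lev(c_f)\geq\tau\geq2$, and let $\widehat f$ be a join gate.
Let $\pi$ be $\tau$-consistent, with $\pi(q)=1+\val(q)$
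and $\pi(r_{\widehat f})=\pi(\ell_k(z_f))=1$, where $k\geq1$.
Then there is a $(\tau-2)$-position $(g',\rho')$ such that $g'$ is one move from $f$,
$\rho'\supseteq\pi$ and $\rho'(\ell_{k-1}(z_{g'}))=1$.
\end{claim}
Indeed, extend $\pi$ to $\gamma_k(\widehat f)$.
By (C5) its value $g'$ is an exit of $\widehat f$,
and a further extension gives $\ell_{k-1}(z_{g'})$ the value $1$.
Since $e_{g'}=r_{\widehat f}$, we have got a $(\tau-2)$-position.

\medskip
The main part of the proof is the following claim, shown by induction on $i=0,\dots,B$.

\begin{claim}\label{induction}
If $(g,\rho)$ is a $\tau$-position and $\tau\geq t_i$,
then there is a $(\tau-t_i)$-position $(g',\rho')$
such that $g'$ is reachable from $g$ in at most $t_i$ moves,
$\rho'\supseteq\rho$ and $\rho'(\ell_{B-i}(z_{g'}))=1$.
\end{claim}
For $i=0$ keep $g$, extend $\rho$ to $\ell_B(z_g)$ and use (C3).

Assume \eqref{induction} for some $i<B$, and put $k=B-i$ and $m=D(t_i+6)$.
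Note that $3m+2\leq t_{i+1}$.
Suppose that \eqref{induction} fails for $i+1$
and a $\tau$-position $(g,\rho)$ with $\tau\geq t_{i+1}$.
We construct pairs $(g_\alpha,\rho_\alpha)$ for all binary words $\alpha$ of length at most $D$,
starting with $(g,\rho)$ for the empty word, so that:
\begin{enumerate}
\item[(i)] $(g_\alpha,\rho_\alpha)$ is a $(\tau-|\alpha|(t_i+6))$-position,
\item[(ii)] for $b=0,1$ the gate $g_{\alpha b}$ is reachable from $g_\alpha$
            in at most $t_i+1$ moves, and $\rho_{\alpha b}\supseteq\rho_\alpha$,
\item[(iii)] $\rho_{\alpha1}(e_{g_{\alpha0}})=0$ and $\rho_{\alpha1}(\ell_k(z_{g_{\alpha0}}))=1$.
\end{enumerate}

Let $|\alpha|<D$.
The induction hypothesis, applied to $(g_\alpha,\rho_\alpha)$,
gives a $\tau'$-position $(f,\pi)$ with $\pi\supseteq\rho_\alpha$ and $\pi(\ell_k(z_f))=1$, where
\[
\tau'=\tau-|\alpha|(t_i+6)-t_i\ \geq\ \tau-m+6.
\]
Suppose that $\widehat f$ is a join gate.
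Extend $\pi$ to $r_{\widehat f}$, which gets the value $1$ by (C2).
Then \eqref{use-join} produces, within $m$ moves from $g$,
a $(\tau'-3)$-position of the kind we assumed not to exist.

Hence $\widehat f$ is a split gate.
Take the (X1)-gate provided by Lemma \ref{lm-balanced} for $\widehat f$ and $\pi$,
with its nodes $p,e_0,e_1$.
Let $g_{\alpha0}$ and $g_{\alpha1}$ be its $\sG$-inputs,
with the fourth nodes $e_0$ and $e_1$, respectively.
Obtain $\rho_{\alpha b}$ by extending $\pi\cup\{p\mapsto b\}$
to $e_0$, $e_1$ and $\ell_k(z_{g_{\alpha0}})$.
This assignment is $(\tau'-6)$-consistent.
As $\pi(e_f)=1$, the constraints (C2) give $\rho_{\alpha b}(e_b)=1$ and $\rho_{\alpha b}(e_{1-b})=0$.
Now (C4) gives $\rho_{\alpha1}(\ell_k(z_{g_{\alpha0}}))=1$.
Thus (i)--(iii) hold.

\medskip
Since $2^D>n$, there are different words $\beta,\beta'$ of length $D$ with $g_\beta=g_{\beta'}$.
We may assume that $\beta$ starts with $\alpha0$ and $\beta'$ with $\alpha1$, for some $\alpha$.
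By (ii) there is a sequence of moves
\[
g_{\alpha0}=f_0,\ f_1,\ \dots,\ f_u=g_\beta
\]
such that $u\leq m$ and each $f_s$ is reachable from $g$ in at most $m$ moves.
In particular $\lev(c_{f_s})\geq\tau-m$.
We examine this sequence using the assignment $\rho_{\beta'}$ from the {\em other} branch.
It is $(\tau-m)$-consistent, and by (i)--(iii) it satisfies
\[
e_{f_0}=0,\qquad \ell_k(z_{f_0})=1,\qquad e_{f_u}=1.
\]
Extend it to $e_{f_s}$ and $\ell_k(z_{f_s})$ for $s=1,\dots,u$,
and call the resulting $(\tau-3m)$-consistent assignment $\pi$.
Let $s$ be the least index with $\pi(e_{f_{s+1}})=1$.
Applying (C4) to the first $s$ moves we get $\pi(\ell_k(z_{f_s}))=1$.

The gate $\widehat{f_s}$ is not a split gate.
Otherwise $e_{f_{s+1}}$ would be the node $e_0$ or $e_1$ of an (X1)-gate whose node $e$ is $e_{f_s}$.
Since $\pi(e_{f_s})=0$, every extension of $\pi$ to the node $p$ of this gate would violate (C2),
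although $\tau-3m\geq2$.
So $\widehat{f_s}$ is a join gate, and its node $r$ is $e_{f_{s+1}}$, to which $\pi$ assigns $1$.
Now \eqref{use-join} produces a $(\tau-3m-2)$-position $(g',\rho')$, within $m+1$ moves from $g$,
with $\rho'\supseteq\rho$ and $\rho'(\ell_{k-1}(z_{g'}))=1$.
This contradicts the choice of $(g,\rho)$ and proves \eqref{induction}.

\medskip
Finally suppose that $\{q\mapsto1+\val(q)\}$ is $(t_B+1)$-consistent.
By the form of (L1) we have $c_{g^*}=v$, and $e_{g^*}$ is a given node of value $1$.
Since $\lev(v)>\Lambda\geq t_B$, extending our assignment to $e_{g^*}$ yields a $t_B$-position.
Then \eqref{induction} with $i=B$ gives a $0$-consistent assignment
in which some $\ell_0(x)$ equals $1$, contrary to (C3).
\end{proof}

\begin{cor}
\label{cor-deep}
Let $v$ be $j$-deep, $j<n$ and $u\in U_{j+1}$.
Then $\{u\mapsto b\}$ is $(t_B+3)$-consistent for $\Phi_j$ if and only if $b=\val(u)$.
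\end{cor}

\begin{proof}
If $b=\val(u)$ then the assignment is a restriction of a solution.
For a given node $u$ the converse follows from (C1).
If $u$ is not given, it is the second node of a $(j+1)$-relevant (L1)-gate,
with a triple $(u,x,y)$.
The $\sG$-inputs of this gate are $j$-relevant and have the second nodes $x$ and $y$.
Extend $\{u\mapsto b\}$ to $x$ and $y$.
The result is $(t_B+1)$-consistent,
so that by Theorem \ref{thm-refute} it gives $x$ and $y$ their true values.
Hence $b=\val(u)$, by (C1).
\end{proof}

\section{A small space algorithm}
\label{sect-algo}

We keep the notation of Section \ref{sect-deep}.
Nodes, triples, fans and exits are defined by reachability in graphs read off the circuit.
Hence they can be computed in space $O(\log^2n)$,
and so can the sets $U_j$ and the systems $\Phi_j$.
None of these objects is stored. We recompute their bits when needed.

\begin{lm}
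\label{lm-shallow}
Let $v$ be a node of a proper circuit that is not given, and let $j\leq n$.
With access to the values of the nodes in $U_j$, one can decide in space $O(\Lambda\log^2n)$
whether $v$ is $j$-deep, and compute $\val(v)$ if it is not.
\end{lm}

\begin{proof}
Every node whose value occurs as a coefficient in \eqref{vectors}
is the second node of a $j$-relevant $\sE$-gate.
Following the $\sE$-inputs from this gate down to an (E0)-gate,
we express this value as a product of bits $\val(x)+\varepsilon$ with $x\in U_j$.
Thus we can compute a spanning set of $V_0$, together with the values of its members.

The space $V_i$ is spanned by $V_0$ and a set of basis vectors.
We describe it by a table of these at most $7n$ vectors and their values.
From this table we can decide whether $[x]\in V_i$, and find $\val(x)$ if so,
by solving a linear system over $\mathbb Z_2$.
Hence the table for $V_{i+1}$ is computable from the one for $V_i$ in space $O(\log^2n)$.
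It remains to compose $\Lambda$ such steps and to test $[v]$.
\end{proof}

\begin{lm}
\label{lm-certified}
Let both places of some $\sL$-gate in a proper circuit lie in the node $v$.
Then $\val(v)$ can be computed in space $O(\Lambda\log^2n)$.
\end{lm}

\begin{proof}
We may assume that $v$ is not given. For $j=0,1,\dots,n$ we do the following.
\begin{enumerate}
\item Define candidate values on $U_j$.
  Given nodes get their true values, and for $j=0$ there are no other nodes in $U_j$.
  Any other $u\in U_j$ gets $1$ if $\{u\mapsto1\}$ is $(t_B+3)$-consistent for $\Phi_{j-1}$,
  and $0$ otherwise.
\item Check that the candidate values satisfy $p=x\nand y$
  for the triple of every $j$-relevant (L1)-gate.
  (All three nodes of such a triple are in $U_j$.)
  If they do not, pass to the next $j$.
\item Run the algorithm of Lemma \ref{lm-shallow} with the candidate values.
  If $v$ is not $j$-deep, output $\val(v)$ and stop.
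\end{enumerate}
If the check in (2) succeeds then, by induction along the $j$-relevant $\sL$-gates,
the candidate values are the true ones.
So any output is correct.
Since $v\in U_n$, the node $v$ is not $n$-deep.
Let $j$ be least such that $v$ is not $j$-deep.
Either $j=0$, or $v$ is $(j-1)$-deep and Corollary \ref{cor-deep} applies.
In both cases the candidate values on $U_j$ are true, so that the algorithm does produce an output.

Consistency is tested directly from its definition, by a recursion of depth $t_B+3$.
Each level of the recursion stores one unknown and one value, i.e.\ $O(\log n)$ bits,
and $0$-consistency is checked in additional space $O(\log^2n)$.
Thus a candidate value can be recomputed in space $O(\Lambda\log^2n)$ whenever it is asked for.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}.(\ref{main-upper})]
Discard the gates from which there is no path to the output.
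As $\bot$ is absorbing, the output is now $\bot$ if and only if the circuit is not proper.
If some constant gate is $\bot$, or the sorts of the inputs of some gate do not match its rule,
we are done. Circuits with fewer than four gates are evaluated directly.

Otherwise we compute a fact for each gate as if the circuit were proper.
\begin{itemize}
\item The value of a constant gate is its label.
\item For a gate with the rule (N),
  Lemma \ref{lm-certified} applies to both of its nodes $x$ and $y$.
\item For a gate with the rule (M) we follow the $\sM$-inputs down to a constant,
  multiplying the literals supplied by the $\sN$-inputs.
\item For a gate with the rule (S) we follow the $\sS$-inputs down to a constant,
  adding the bits supplied by the $\sM$-inputs.
\item For a gate with a certifying rule we copy its arguments from its $\sS$-inputs.
\end{itemize}
All these procedures halt in space $O(\Lambda\log^2n)$ also on improper circuits,
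where we use the bit $0$ if the algorithm of Lemma \ref{lm-certified} returns nothing.

Finally we check, for each nonconstant gate, that its operation
maps the facts computed for its inputs to the fact computed for the gate itself.
If all the checks succeed, then the computed facts are the true values of the gates.
If one of them fails, then the circuit is not proper,
since on proper circuits our computation is correct, and the output is $\bot$.
By \eqref{lambda} the space used is $2^{O(\sqrt{\log n\log\log n})}$.
\end{proof}

\end{document}
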